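# THE LEAST ENERGY OF PLANE FIELDS AND FRAME FIELDS ON SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infimum of the energy of smooth $k$-plane fields on the round sphere $S^m$, $m\geqslant 5$, is determined for every $k$. If $2k<m$, it is the same in every isotopy class, and hence for foliations and fibrations. It is never attained: minimizing sequences subconverge to a pencil of great spheres. The corresponding problem for $k$ orthonormal vector fields is solved for all $m\geqslant 17$ and all $k$.

## 1. Introduction

Let $S=S^m$ be the unit sphere of $\mathbb R^{m+1}$, and let $dx$ be its Riemannian measure, normalized to have total mass $1$. A field $D$ of tangent $k$-planes on $S$ is a section of a Grassmann bundle. With respect to the Sasaki metric, the energy of this section differs only by additive and multiplicative constants from

$$E(D)=\frac12\int_S|\nabla P|^2\,dx, \tag{1-1}$$

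where $P$ is orthogonal projection onto $D$. Likewise, a *$k$-frame* $V=(V_1,\dots,V_k)$ of pointwise orthonormal vector fields has energy

$$E(V)=\sum_a\int_S|\nabla V_a|^2\,dx. \tag{1-2}$$

Both functionals are defined for fields of Sobolev class $W^{1,2}$, and when $k=1$ both reduce to the total bending of a unit vector field. Throughout, we write $l=m-k$. Since $E(D)=E(D^\perp)$, the infimum of (1-1) need only be found for $k\leqslant l$. The search for optimal fields on spheres goes back to Gluck and Ziller [8], who worked with volume rather than energy.

The case $k=1$ is well understood. On $S^3$ the minimizers are the Hopf vector fields [3], [10]. In higher dimensions these are unstable (see [17]). Brito and Walczak [5] obtained the lower bound $(m-1)/(m-2)$, which is the energy of the singular field tangent to the meridians. Borrelli, Brito and Gil-Medrano [2] then showed that this is the infimum over smooth unit vector fields when $m\geqslant5$ is odd.

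Much less is known for $k\geqslant 2$. Chacón, Naveira and Weston [7] proved that the quaternionic Hopf fibrations are unstable critical points of (1-1), and a corrected functional was subsequently studied in [6]. Lower bounds for (1-1) appear in [9] and [15], and González-Dávila [9] exhibits singular foliations which minimize within certain classes. For frames, Brito and Chacón [4] treated the extreme case $k=m$. As far as we know, these results leave open the infimum of either functional over smooth fields whenever $2\leqslant k\leqslant m-2$.

The answer involves the following singular fields. Let $F\subset\mathbb R^{m+1}$ be a $k$-dimensional subspace with orthonormal basis $e_1,\dots,e_k$, and let $\Sigma=S\cap F$. For $x\in S$ write

$$x=y+z,\qquad y\in F,\quad z\in F^\perp,\quad |y|=\sin r,\quad |z|=\cos r,\quad 0\leqslant r\leqslant \pi/2,$$

and put $\hat y=y/|y|$, $\hat z=z/|z|$. The open $k$-dimensional hemispheres bounded by $\Sigma$ foliate $S\setminus\Sigma$. We call their tangent field $D_F$ a *pencil*. Parallel transport of $e_1,\dots,e_k$ from the centre $\hat z$ of each hemisphere along its radii produces the *polar frame*

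$$U_a(x)=e_a-\frac{y_a}{1+\cos r}\,(x+\hat z),\qquad y_a=\langle x,e_a\rangle. \tag{1-3}$$

In §2 we compute the energies of these fields. In §3 we show that they are strong limits of smooth fields of any prescribed type. In §4 we prove that polar frames minimize (1-2), by balancing an arbitrary competitor against a spectral gap. The lower bound for (1-1) and its equality case are treated in §5, completing the proof of the following result.

**Main Theorem.** (a) *Let $D$ be a smooth $k$-plane field on $S^m$, where $m\geqslant5$ and $1\leqslant k\leqslant l$. Then*

$$\inf_\varphi E(\varphi_*D)=\frac{kl}{l-1},$$

*where $\varphi$ ranges over the diffeomorphisms isotopic to the identity. This number is the minimum of $E$ over all $k$-plane fields of class $W^{1,2}$, and the minimizers are precisely the pencils.*

(b) *Let $V$ be a smooth $k$-frame on $S^m$, where $m\geqslant17$. Then the infimum of $E$ over the smooth $k$-frames homotopic to $V$ is*

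$$\frac{kl}{l-1}+2(k-1)\,\frac{\int_0^{\pi/2}\tan^2(r/2)\,\sin^{k-1}r\,\cos^lr\,dr}{\int_0^{\pi/2}\sin^{k-1}r\,\cos^lr\,dr}. \tag{1-4}$$

*This number is the minimum of $E$ over all $k$-frames of class $W^{1,2}$, and the minimizers are precisely the polar frames.*

*In both cases no smooth field attains the infimum, and every minimizing sequence has a subsequence converging strongly in $W^{1,2}$ to a minimizer.*

Every Hopf fibration has energy $kl$, which is $l-1$ times the infimum. Thus the Hopf fibration of $S^7$ by $3$-spheres has energy $12$, whereas the infimum over its isotopy class is $4$. For the fibration of $S^{15}$ by $7$-spheres the corresponding numbers are $56$ and $8$. The Hurwitz–Radon frames have energy $k(m-1)$, whereas (1-4) is $k+O(k^2/m)$.

Beyond $S^3$, the only spheres which carry smooth frames with $k\geqslant2$ and are not covered by (b) are $S^7$, $S^{11}$ and $S^{15}$. We do not settle the frame problem on these three spheres. The lower bound in (a) is of the type found in [9] and [15], and we claim no novelty for the inequality alone. What is new in (a) is its sharpness in every smooth isotopy class, and the classification of its $W^{1,2}$ extremals.

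## 2. The Energy of Pencils and Polar Frames

In this section $l\geqslant2$. We write $\|\cdot\|$ for the $L^2$ norm, and $e^\top=e-\langle e,x\rangle x$ for the conformal gradient field determined by $e\in\mathbb R^{m+1}$. Where $y$ and $z$ are non-zero, put

$$N=\operatorname{grad}r=\cos r\,\hat y-\sin r\,\hat z,\qquad \tau=\tan(r/2).$$

There is an orthogonal decomposition

$$T_xS=\mathbb RN\oplus(F\cap y^\perp)\oplus(F^\perp\cap z^\perp), \tag{2-1}$$

whose first two summands make up $D_F$. Regarded as a linear map $F\to T_xS$, the polar frame sends $\hat y$ to $N$ and fixes $F\cap y^\perp$. Since $\hat y^\top=\cos r\,N$, it is the isometric factor in the polar decomposition of $e\mapsto e^\top$.

The volume density in the variable $r$ is proportional to $\sin^{k-1}r\cos^lr$, so $\tan r\in L^2$. Since $\Sigma$ has codimension $l+1\geqslant3$, there are cut-off functions $\zeta$ which vanish near $\Sigma$ and tend boundedly to $1$ off $\Sigma$, with $\|d\zeta\|\to0$. These show that a bounded field, smooth off $\Sigma$ with square-integrable derivative, is of class $W^{1,2}$. They also justify the integrations by parts in this section.

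**2.1 Proposition.** *The covariant derivative of the polar frame is*

$$\nabla_XU_a=\begin{cases}\tau\big(\langle X,U_a\rangle N-\hat y_aX\big),&X\in D_F,\\[2pt] -\tan r\;\hat y_a\,X,&X\in D_F^\perp.\end{cases} \tag{2-2}$$

*The matrix $\Lambda_{ab}=\langle\nabla U_a,\nabla U_b\rangle$ has eigenvalue $l\tan^2r+(k-1)\tau^2$ on $\hat y$, and eigenvalue $\tau^2$ on $F\cap y^\perp$.*

*Proof.* Write $U_a=e_a-y_an$, where

$$n=\frac{x+\hat z}{1+\cos r}=\tau\hat y+\hat z=x-\tau N.$$

If $X\in F^\perp\cap z^\perp$, then $dy(X)=0$ and $d\hat z(X)=X/\cos r$, which gives the second case. If $X\in F\cap y^\perp$, then $dy(X)=X$, while $r$ and $\hat z$ are stationary. Hence $dU_a(X)=-\langle X,e_a\rangle n-\tau\hat y_aX$, whose tangential part is as stated. If $X=N$, both sides vanish. Summing over an orthonormal basis adapted to (2-1) gives

$$\Lambda_{ab}=\big(l\tan^2r+(k-1)\tau^2\big)\hat y_a\hat y_b+\tau^2(\delta_{ab}-\hat y_a\hat y_b).\qquad\square$$

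**2.2 Lemma (Hardy Inequality).** *We have $\|\tan r\|^2=k/(l-1)$. Furthermore, every bounded vector field $W$ of class $W^{1,2}$ satisfies*

$$4(l-5)\,\|W\tan r\|^2\leqslant\|\nabla W\|^2+4k\|W\|^2. \tag{2-3}$$

*Proof.* The field $Y=\tan r\,N=-\operatorname{grad}\log|z|$ is smooth off $\Sigma$, and the volume density gives

$$\operatorname{div}Y=k-(l-1)\tan^2r.$$

Integrating proves the first assertion. For the second,

$$0\leqslant\|\nabla W-4\,Y\otimes W\|^2=\|\nabla W\|^2+\int_S\big(16\tan^2r+4\operatorname{div}Y\big)|W|^2\,dx.\qquad\square$$

**2.3 Corollary.** *The pencil has energy $kl/(l-1)$, and the polar frame has energy* (1-4). *Moreover,*

$$E(U)\leqslant k+\frac{k(k+1)}{2(l-1)}. \tag{2-4}$$

*Proof.* The energy density of $D_F$ is the squared norm of the $D_F^\perp$-component of (2-2), namely $l\tan^2r$. That of $U$ is $\operatorname{Tr}\Lambda=l\tan^2r+2(k-1)\tau^2$. Now use Lemma 2.2, and for (2-4) the inequality $\tau\leqslant\frac12\tan r$. $\square$

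**2.4 Proposition.** *Let $V$ be any $k$-frame of class $W^{1,2}$, and put $W_a=V_a-U_a$. Then*

$$E(V)-E(U)=\sum_a\|\nabla W_a\|^2-\int_S\sum_{a,b}\Lambda_{ab}\langle W_a,W_b\rangle\,dx. \tag{2-5}$$

*Proof.* The field of linear maps $U\colon F\to T_xS$ is equivariant under $O(F)\times O(F^\perp)$, and hence so is $\nabla^*\nabla U$. The stabilizer $O(k-1)\times O(l)$ of a generic point acts on the non-zero summands of (2-1) by inequivalent, absolutely irreducible representations. Therefore $\nabla^*\nabla U$ sends $\hat y$ to a multiple of $N$, and acts on $F\cap y^\perp$ as a scalar. Thus $\nabla^*\nabla U_a=\sum_b\Lambda'_{ab}U_b$ with $\Lambda'$ symmetric. Applying the Laplacian to $\langle U_a,U_b\rangle=\delta_{ab}$ shows that $\Lambda'=\Lambda$.

Integration by parts now gives

$$E(V)-E(U)=\sum_a\|\nabla W_a\|^2+2\int_S\sum_{a,b}\Lambda_{ab}\langle U_b,W_a\rangle\,dx.$$

Since both frames are orthonormal, $\langle U_a,W_b\rangle+\langle W_a,U_b\rangle=-\langle W_a,W_b\rangle$, and (2-5) follows. $\square$

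## 3. Approximation by Smooth Fields

In general the singularity of a pencil cannot be removed by a change near $\Sigma$ alone. When $k=1$, for example, $\Sigma$ consists of two points of non-zero index. We therefore work near a great $k$-sphere containing $\Sigma$.

Fix a unit vector $z_0\in F^\perp$. Put $G=F\oplus\mathbb Rz_0$ and $K=S\cap G^\perp$. For $0<\epsilon\leqslant1$, let $T_\epsilon$ be the linear map equal to the identity on $G$ and to multiplication by $\epsilon$ on $G^\perp$. Define

$$\psi_\epsilon(x)=T_\epsilon x/|T_\epsilon x|.$$

These diffeomorphisms of $S$ are isotopic to the identity. Since $T_\epsilon$ fixes $F$ pointwise,

$$d\psi_\epsilon(e^\top)=e^\top/|T_\epsilon x|\qquad\text{for all } e\in F, \tag{3-1}$$

and so $\psi_\epsilon$ preserves $D_F$.

Writing $x=v+w$ with $v\in G$ and $w\in G^\perp$, we identify $S\setminus K$ with $S^k\times G^\perp\subset\mathbb R^{m+1}$ by

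$$x\longmapsto(\hat v,u)=(v/|v|,\,w/|v|). \tag{3-2}$$

In these coordinates $\psi_\epsilon(\hat v,u)=(\hat v,\epsilon u)$, and $d\psi_\epsilon$ is the restriction of $T_\epsilon$.

We also need the open set $\Omega=\{x\in S: z\neq0,\ \hat z\neq z_0\}$, which contains $K$. If $\pi$ is stereographic projection of the unit sphere of $F^\perp$ from $z_0$, then

$$\chi\colon\Omega\to\mathbb R^k\times\mathbb R^l,\qquad\chi(x)=\big(y/|z|,\,\pi(\hat z)\big), \tag{3-3}$$

is a diffeomorphism which carries $D_F$ to the constant field $\mathbb R^k\times0$.

Let $\mathcal G$ be the Grassmannian of $k$-planes in $\mathbb R^{m+1}$, on which $T_\epsilon$ acts. The next lemma is needed in full only when $l=4$, which is the case for $3$-plane fields on $S^7$.

**3.1 Lemma.** *Let $f$ be a map of class $W^{1,2}$ from a compact manifold with boundary into $\mathcal G$. Then $\epsilon\,\|d(T_\epsilon\circ f)\|\to0$ as $\epsilon\to0$.*

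*Proof.* A tangent vector to $\mathcal G$ at $H$ is a linear map $\xi\colon H\to\mathbb R^{m+1}/H$, and its image under $T_\epsilon$ is $T_\epsilon\,\xi\,T_\epsilon^{-1}$. Hence $\epsilon|d(T_\epsilon\circ f)|\leqslant|df|$. By dominated convergence, it suffices to show that $|d(T_\epsilon\circ f)|$ remains bounded at almost every point.

The sets $Z_j=\{H:\dim(H\cap G^\perp)=j\}$ partition $\mathcal G$ into finitely many submanifolds. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applying this to local defining functions of $Z_j$, we see that $df$ is tangent to $Z_j$ almost everywhere on $f^{-1}(Z_j)$.

Now let $H(s)$ be a smooth curve in $Z_j$. Choose a smooth basis $b_1(s),\dots,b_k(s)$ whose first $j$ members span $H(s)\cap G^\perp$. Then $T_\epsilon H(s)$ is spanned by

$$b_1,\dots,b_j,\;T_\epsilon b_{j+1},\dots,T_\epsilon b_k,$$

and these vectors are still independent at $\epsilon=0$. So $T_\epsilon H(s)$ extends smoothly to $\epsilon=0$, and its $s$-derivative stays bounded. $\square$

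**3.2 Proposition.** *Suppose $l\geqslant4$, and let $D$ be a smooth $k$-plane field on $S$. Then $D_F$ belongs to the strong $W^{1,2}$ closure $\mathcal O$ of the isotopy class of $D$.*

*Proof.* A diffeomorphism acts on plane fields through a smooth map of the compact Grassmann bundle, and hence continuously in $W^{1,2}$. Therefore $\mathcal O$ is invariant under diffeomorphisms isotopic to the identity.

*Step 1.* We begin with the dilations used for vector fields in [14] and [17]. Let $\chi_0\colon S\setminus\{p\}\to\mathbb R^m$ be a stereographic chart, with coordinate $\xi$, and let $P(\xi)$ be the matrix of the projection onto $D$. Rotate the chart so that $P(0)$ projects onto $\mathbb R^k\times0$. The Christoffel symbols are $O((1+|\xi|)^{-1})$. It follows that $|\partial P|\leqslant C(1+|\xi|)^{-1}$, and that every $(1,1)$-tensor $T$ satisfies

$$|\nabla T|\leqslant C(1+|\xi|)^2|\partial T|+C(1+|\xi|)\,|T|.$$

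The dilation $\xi\mapsto\xi/\eta$, where $0<\eta\leqslant 1$, carries $D$ to a smooth isotopic field with matrix $P(\eta\xi)$. As $\eta\to0$, the tensor $P(\eta\xi)-P(0)$ and its covariant derivative tend to zero pointwise. They are bounded by $C(1+|\xi|)$, which is comparable to $1/\operatorname{dist}(\cdot,p)$ and so lies in $L^2(S)$. Hence $\mathcal O$ contains the field $D_0$ which equals $\mathbb R^k\times0$ in the chart $\chi_0$.

*Step 2.* After reflecting one coordinate of $\mathbb R^k$ if necessary, $\chi_0$ and the chart (3-3) induce the same orientation. Choose a closed ball $B\subset\mathbb R^m$ containing $\chi(K)$ in its interior. By the disc theorem [11, Ch. 8], any two equally oriented embeddings $B\to S$ differ by a diffeomorphism isotopic to the identity. So there is such a diffeomorphism $\varphi$ with $\varphi\circ\chi_0^{-1}=\chi^{-1}$ on $B$. The field $D_1=\varphi_*D_0\in\mathcal O$ then coincides with $D_F$ near $K$.

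*Step 3.* In the coordinates (3-2), choose $R$ so that $D_1=D_F$ for $|u|\geqslant R$, and put $\mathcal N_\epsilon=\{|u|\leqslant R\epsilon\}$. The field $D_\epsilon=\psi_{\epsilon*}D_1\in\mathcal O$ equals $D_F$ outside $\mathcal N_\epsilon$. On $\mathcal N_1$, these coordinates represent $D_1$ by a $W^{1,2}$ map $f$ into $\mathcal G$. On $\mathcal N_\epsilon$ they represent $D_\epsilon$ by

$$f_\epsilon(\hat v,u)=T_\epsilon f(\hat v,u/\epsilon).$$

The round and product metrics are both smooth on the compact set $\mathcal N_1$. Hence the energy density of $D_\epsilon$ on $\mathcal N_\epsilon$ is at most $C(1+|df_\epsilon|^2)$, with $C$ independent of $\epsilon$. In the product metric,

$$\int_{\mathcal N_\epsilon}|df_\epsilon|^2\leqslant\epsilon^{l-4}\int_{\mathcal N_1}\epsilon^2\,|d(T_\epsilon\circ f)|^2,$$

which tends to zero by Lemma 3.1. The volume of $\mathcal N_\epsilon$ and the energy of $D_F$ on $\mathcal N_\epsilon$ also tend to zero. Thus $D_\epsilon\to D_F$ in $W^{1,2}$. $\square$

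**3.3 Proposition.** *Suppose $l\geqslant5$, and let $V$ be a smooth $k$-frame on $S$. Then $U$ is a strong $W^{1,2}$ limit of smooth $k$-frames homotopic to $V$.*

*Proof.* For an injective linear map $Y\colon\mathbb R^k\to T_xS$, put $\operatorname{pol}Y=Y(Y^*Y)^{-1/2}$. In orthonormal bases adapted to the singular values $s_a$ of $Y$, the derivative of $\operatorname{pol}$ in the direction $\dot Y$ has entries

$$\frac{\dot Y_{ab}-\dot Y_{ba}}{s_a+s_b}\quad(a,b\leqslant k),\qquad\frac{\dot Y_{\alpha b}}{s_b}\quad(\alpha>k).$$

Its norm is therefore at most $|\dot Y|/\min s_a$.

The space of independent $k$-tuples in $\mathbb R^m$ is connected, and $\Omega$ is contractible. Hence, over $\Omega$, the frame $V$ is smoothly homotopic to $(e_1^\top,\dots,e_k^\top)$ through independent $k$-tuples. Cutting off the homotopy gives a smooth independent $k$-tuple $X$ on $S$, homotopic to $V$, which equals $(e_a^\top)$ near $K$, say outside $\mathcal N_1$. Put

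$$V^\epsilon=\operatorname{pol}(\psi_{\epsilon*}X).$$

This is a smooth $k$-frame homotopic to $V$. By (3-1) it equals $U$ outside $\mathcal N_\epsilon$.

On $\mathcal N_\epsilon$, the $k$-tuple $\psi_{\epsilon*}X$ is represented by $T_\epsilon X(\hat v,u/\epsilon)$. Its least singular value is at least $c\,\epsilon$, and its derivative is at most $C/\epsilon$. Thus $|\nabla V^\epsilon|\leqslant C\epsilon^{-2}$ there, and the energy of $V^\epsilon$ on $\mathcal N_\epsilon$ is $O(\epsilon^{l-4})$. It follows that $V^\epsilon\to U$ in $W^{1,2}$. $\square$

## 4. The Minimality of Polar Frames

Combining an identity such as (2-5) with a Hardy inequality is a device familiar from the work of Jäger and Kaul [12] on the equator map. Here it does not suffice by itself, because of the zeroth-order term in (2-3). We absorb that term by choosing $U$ so that $V-U$ is nearly orthogonal to the conformal gradient fields.

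Let $\Pi$ be $L^2$-orthogonal projection onto $\{e^\top:e\in\mathbb R^{m+1}\}$.

**4.1 Lemma.** *Every vector field $W$ of class $W^{1,2}$ satisfies*

$$\|\nabla W\|^2\geqslant(m-1)\|W\|^2-(m-2)\|\Pi W\|^2. \tag{4-1}$$

*Proof.* The operator $\nabla^*\nabla$ is the Hodge Laplacian minus $m-1$, so it preserves the splitting into gradients and divergence-free fields. On gradients of spherical harmonics of degree $j$, its eigenvalue is $j(j+m-1)-(m-1)$. This equals $1$ if $j=1$, and is at least $m+3$ otherwise. On divergence-free fields it is bounded below by $m-1$, by the Bochner–Yano formula [18]:

$$\|\nabla W\|^2=(m-1)\|W\|^2+\tfrac12\|L_Wg\|^2-\|\operatorname{div}W\|^2.\qquad\square$$

**4.2 Theorem.** *Suppose $l\geqslant16$ and $l\geqslant2k+2$. Then the minimizers of $E$ among $k$-frames of class $W^{1,2}$ are precisely the polar frames.*

*Proof.* Let $V$ be a $k$-frame whose energy does not exceed (1-4). We must show that $V$ is polar.

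Write $\Pi V_a=b_a^\top$ with $b_a\in\mathbb R^{m+1}$. Changing $V$ by a constant element of $O(k)$ affects neither its energy nor the conclusion. By the singular value decomposition, we may therefore assume that each $b_a$ is a non-negative multiple of $e_a$, where $e_1,\dots,e_k$ are orthonormal. Let $U$ be the polar frame of this basis, and put $W_a=V_a-U_a$.

By equivariance, the mean value of $U_a\colon S\to\mathbb R^{m+1}$ is a multiple of $e_a$. The multiple is non-negative, since $\langle U_a,e_a\rangle\geqslant0$ by (1-3). Both $U_a$ and $V_a$ have unit $L^2$ norm. So, with $f_a=e_a^\top/\|e_a^\top\|$, we may write

$$\Pi V_a=\cos\alpha_a\,f_a,\qquad\Pi U_a=\cos\beta_a\,f_a,\qquad 0\leqslant\alpha_a,\beta_a\leqslant\pi/2.$$

These angles are small. Indeed, (4-1) gives $E(V)\geqslant k+(m-2)\sum_a\sin^2\alpha_a$, and similarly for $U$. Since $E(V)\leqslant E(U)$ and $l-1\geqslant2k+1$, it follows from (2-4) that

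$$(m-2)\max(\sin^2\alpha_a,\sin^2\beta_a)\leqslant\frac{k(k+1)}{2(2k+1)}\leqslant\frac k3. \tag{4-2}$$

Next, the triangle inequality in $\ker\Pi$ gives

$$\|W_a\|^2\geqslant(\cos\alpha_a-\cos\beta_a)^2+(\sin\alpha_a-\sin\beta_a)^2=4\sin^2\frac{\alpha_a-\beta_a}2.$$

Consequently,

$$\|\Pi W_a\|^2=4\sin^2\frac{\alpha_a+\beta_a}2\,\sin^2\frac{\alpha_a-\beta_a}2\leqslant\max(\sin^2\alpha_a,\sin^2\beta_a)\,\|W_a\|^2.$$

Since $m-1\geqslant3k+1$, we conclude from (4-1) and (4-2) that

$$\|\nabla W_a\|^2\geqslant\Big(m-1-\frac k3\Big)\|W_a\|^2\geqslant\frac{8k}3\,\|W_a\|^2.$$

The Hardy inequality (2-3) now becomes

$$8(l-5)\,\|W_a\tan r\|^2\leqslant5\,\|\nabla W_a\|^2. \tag{4-3}$$

By Proposition 2.1, the largest eigenvalue of $\Lambda$ is at most

$$\Big(l+\frac{k-1}4\Big)\tan^2r\leqslant\frac{9l-4}8\,\tan^2r.$$

Substituting this and (4-3) into (2-5), we obtain

$$0\geqslant E(V)-E(U)\geqslant\Big(1-\frac{5(9l-4)}{64(l-5)}\Big)\sum_a\|\nabla W_a\|^2=\frac{19l-300}{64(l-5)}\sum_a\|\nabla W_a\|^2.$$

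The coefficient is positive for $l\geqslant16$. Hence each $W_a$ is parallel, and so vanishes. $\square$

**4.3 Remark.** Other natural fibre metrics on the Stiefel bundle lead to the functionals $tE(V)+(1-t)E(\operatorname{span}V)$. The quotient metric on $SO(m)/SO(l)$ corresponds to $t=\frac12$. Since the polar frame spans a pencil, part (b) of the Main Theorem holds for all $0<t\leqslant1$, with the second term of (1-4) multiplied by $t$.

## 5. Proof of the Main Theorem

For plane fields we combine an integral formula, a pointwise trace inequality and a rigidity theorem for shear-free geodesic fields. This is the method used in [10] for unit vector fields on $S^3$.

Let $D$ be a $k$-plane field of class $W^{1,2}$. At a given point, choose orthonormal bases $\{X_a\}$ of $D$ and $\{X_\alpha\}$ of $D^\perp$. Since $P^2=P$, every covariant derivative of $P$ interchanges $D$ and $D^\perp$. Thus $\nabla P$ is determined by the $l\times l$ matrices $A^a$ and the $k\times k$ matrices $B^\alpha$ given by

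$$A^a_{\alpha\beta}=\langle(\nabla_{X_\alpha}P)X_a,X_\beta\rangle,\qquad B^\alpha_{ab}=\langle(\nabla_{X_a}P)X_b,X_\alpha\rangle.$$

We have $\frac12|\nabla P|^2=\sum_a|A^a|^2+\sum_\alpha|B^\alpha|^2$. We call $D$ *geodesic with umbilic complement* if, almost everywhere, each $B^\alpha$ vanishes and each $A^a$ is a multiple of the identity.

**5.1 Proposition.** *Suppose $k<l$ and $l\geqslant3$. Then $E(D)\geqslant kl/(l-1)$, with equality if and only if $D$ is geodesic with umbilic complement.*

*Proof.* For a smooth symmetric $2$-tensor $T$ on $S$, the Ricci identity reads, with summation over repeated indices,

$$\nabla_i\nabla_jT_{ip}-\nabla_j\nabla_iT_{ip}=mT_{jp}-(\operatorname{Tr}T)g_{jp}.$$

Multiplying by $T_{jp}$ and integrating by parts gives

$$\int_S\big(|\operatorname{div}T|^2-\nabla_iT_{jp}\nabla_jT_{ip}\big)\,dx=\int_S\big(m|T|^2-(\operatorname{Tr}T)^2\big)\,dx.$$

By density this holds for all symmetric $T$ of class $W^{1,2}$. Take $T=P$, and write $q(A)=(\operatorname{Tr}A)^2-\operatorname{Tr}(A^2)$. We obtain Walczak's formula [16], now without any smoothness assumption:

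$$\int_S\Big(\sum_aq(A^a)+\sum_\alpha q(B^\alpha)\Big)\,dx=kl. \tag{5-1}$$

If $A$ is an $n\times n$ matrix with trace-free symmetric part $A_0$ and skew part $A_-$, then (cf. [13])

$$(n-1)|A|^2-q(A)=n|A_0|^2+(n-2)|A_-|^2\geqslant0.$$

(When $n=1$ both parts vanish.) Hence $q(A^a)\leqslant(l-1)|A^a|^2$. Since $l\geqslant3$, equality holds exactly when $A^a$ is scalar. Also $q(B^\alpha)\leqslant(k-1)|B^\alpha|^2\leqslant(l-1)|B^\alpha|^2$. Since $k<l$, equality holds throughout exactly when $B^\alpha=0$. The result follows from (5-1). $\square$

For a Hopf fibration, $B^\alpha=0$ and $A^a$ is skew, so (5-1) gives the value $E=kl$ quoted in §1. The equality case of Proposition 5.1 is settled by the following result, whose proof we postpone.

**Rigidity Theorem.** *Suppose $l\geqslant2$. A $k$-plane field of class $W^{1,2}$ on $S$ which is geodesic with umbilic complement is a pencil.*

*Proof of the Main Theorem.* (a) The tangent bundle of an even-dimensional sphere has no non-trivial proper subbundle, because its Euler class is non-zero. So $m$ is odd and $k<l$. A $2$-plane field on $S^5$ would be a trivial bundle, whereas $S^5$ does not carry two independent vector fields [1]. It follows that $l\geqslant4$ in all cases.

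By Proposition 5.1, Corollary 2.3 and the Rigidity Theorem, the minimum over $W^{1,2}$ fields is $kl/(l-1)$, and the minimizers are the pencils. By Proposition 3.2, this minimum is also the infimum over the isotopy class of $D$.

(b) Write $m+1=2^jn$ with $n$ odd, and $j=4d+c$ with $0\leqslant c\leqslant3$. Adams' theorem [1] states that $k\leqslant8d+2^c-1$. For $j=1,2,3,4,5$ this gives, respectively,

$$k\leqslant1,\ 3,\ 7,\ 8,\ 9,\qquad\text{while}\qquad m\geqslant17,\ 19,\ 23,\ 47,\ 31.$$

For $j\geqslant6$ we have $k\leqslant2j+1$ and $m\geqslant2^j-1\geqslant 6j+5$. In every case $l\geqslant16$ and $l\geqslant2k+2$. The assertions now follow from Theorem 4.2, Corollary 2.3 and Proposition 3.3.

Finally, the minimizers in (a) and (b) have unbounded energy density, so they are not smooth. A minimizing sequence has a subsequence converging weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere. The limit is a field of the same kind, and is a minimizer by lower semicontinuity. Since the energies converge to the energy of the limit, the convergence is strong in $W^{1,2}$. $\square$

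It remains to establish rigidity. The hypothesis has to be differentiated once more than its regularity appears to allow, and we do this by duality.

*Proof of the Rigidity Theorem.* Let $Q=I-x\otimes x-P$ be the orthogonal projection of $\mathbb R^{m+1}$ onto $D^\perp\subset T_xS$. Write $A^a=\lambda_aI$, and put

$$\nu=x+\sum_a\lambda_aX_a=x+\frac1l\operatorname{div}P\in L^2.$$

For $X\in T_xS$ and $Y\in D^\perp$, the hypothesis gives $dQ(X)Y=-\langle X,Y\rangle\nu$. This determines $dQ(X)$, which is symmetric and interchanges the image and kernel of $Q$.

Extend $Q$ and $\nu$ to $\mathbb R^{m+1}\setminus\{0\}$, homogeneously of degrees $0$ and $-1$. Since $Qx=0$, in Cartesian coordinates we have

$$\partial_pQ_{ij}=-Q_{ip}\nu_j-Q_{jp}\nu_i,\qquad Q\nu=0,\qquad\langle\nu,x\rangle=1. \tag{5-2}$$

Let $\mathcal A$ be the algebra $W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$ on $\mathbb R^{m+1}\setminus\{0\}$. Let $\mathcal M$ be the $\mathcal A$-module of all linear functionals on the compactly supported elements of $\mathcal A$. It contains $L^1_{\rm loc}$. For $h\in L^2_{\rm loc}$, define $\partial_ph\in\mathcal M$ by $\phi\mapsto-\int h\,\partial_p\phi$. If $b\in\mathcal A$, then in $\mathcal M$

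$$\partial_p(bh)=b\,\partial_ph+(\partial_pb)h,\qquad\partial_p\partial_qb=\partial_q\partial_pb.$$

The first identity is the product rule for $b\phi$. The second follows by approximating $\phi$ by smooth functions in $W^{1,2}$.

We may therefore differentiate (5-2) in $\mathcal M$. Put $M_{jq}=\partial_q\nu_j+\nu_j\nu_q$. Symmetry of the second derivatives of $Q_{ij}$ gives

$$Q_{ip}M_{jq}+Q_{jp}M_{iq}=Q_{iq}M_{jp}+Q_{jq}M_{ip}.$$

Contracting $i$ with $p$, and using $\operatorname{Tr}Q=l$, we get

$$lM+QM=MQ+(\operatorname{Tr}M)\,Q.$$

Multiplication on the left by $I-Q$ yields $(I-Q)M(lI-Q)=0$. Since $l\geqslant2$, the matrix $lI-Q$ has an inverse with entries in $\mathcal A$, and so $M=QM$. On the other hand, differentiating $Q\nu=0$ gives $QM=|\nu|^2Q$. Therefore

$$\partial_q\nu_j=|\nu|^2Q_{jq}-\nu_j\nu_q. \tag{5-3}$$

In particular $\nu\in W^{1,1}_{\rm loc}$. By (5-2) we have $|\nu|\geqslant1/|x|$, so the chain rule applies to $\hat\nu=\nu/|\nu|$, and (5-3) gives $\partial_q\hat\nu_j=|\nu|Q_{jq}$. Comparing with (5-2), we find that

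$$d(Q+\hat\nu\otimes\hat\nu)=0.$$

Thus $Q+\hat\nu\otimes\hat\nu$ is a constant orthogonal projection of rank $l+1$. Its kernel $F$ has dimension $k$, and $D^\perp\subset F^\perp\cap x^\perp$ almost everywhere. For $x\notin F$ both sides have dimension $l$, so $D=D_F$. $\square$

## References

[1] J. F. Adams, *Vector fields on spheres*, Ann. of Math. **75** (1962), 603–632.

[2] V. Borrelli, F. Brito & O. Gil-Medrano, *The infimum of the energy of unit vector fields on odd-dimensional spheres*, Ann. Global Anal. Geom. **23** (2003), 129–140.

[3] F. Brito, *Total bending of flows with mean curvature correction*, Differential Geom. Appl. **12** (2000), 157–163.

[4] F. Brito & P. M. Chacón, *Energy of global frames*, J. Aust. Math. Soc. **84** (2008), 155–162.

[5] F. Brito & P. Walczak, *On the energy of unit vector fields with isolated singularities*, Ann. Polon. Math. **73** (2000), 269–274.

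[6] P. M. Chacón & A. M. Naveira, *Corrected energy of distributions on Riemannian manifolds*, Osaka J. Math. **41** (2004), 97–105.

[7] P. M. Chacón, A. M. Naveira & J. M. Weston, *On the energy of distributions, with application to the quaternionic Hopf fibrations*, Monatsh. Math. **133** (2001), 281–294.

[8] H. Gluck & W. Ziller, *On the volume of a unit vector field on the three-sphere*, Comment. Math. Helv. **61** (1986), 177–192.

[9] J. C. González-Dávila, *Energy of generalized distributions*, arXiv:1512.01491.

[10] A. Higuchi, B. S. Kay & C. M. Wood, *The energy of unit vector fields on the 3-sphere*, J. Geom. Phys. **37** (2001), 137–155.

[11] M. W. Hirsch, 'Differential Topology', Graduate Texts in Math. **33**, Springer, 1976.

[12] W. Jäger & H. Kaul, *Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems*, J. Reine Angew. Math. **343** (1983), 146–161.

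[13] F.-H. Lin, *A remark on the map $x/|x|$*, C. R. Acad. Sci. Paris Sér. I **305** (1987), 529–531.

[14] S. L. Pedersen, *Volumes of vector fields on spheres*, Trans. Amer. Math. Soc. **336** (1993), 69–78.

[15] V. Rovenski, *On the partial Ricci curvature of foliations*, arXiv:1010.2986.

[16] P. Walczak, *An integral formula for a Riemannian manifold with two orthogonal complementary distributions*, Colloq. Math. **58** (1990), 243–252.

[17] C. M. Wood, *The energy of Hopf vector fields*, Manuscripta Math. **101** (2000), 71–88.

[18] K. Yano & S. Bochner, 'Curvature and Betti Numbers', Ann. of Math. Studies **32**, Princeton Univ. Press, 1953.

*2020 Mathematics Subject Classification:* 53C43 (53C12, 57R25, 58E20).
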